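\documentclass[11pt, a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\f}{\mathbf{f}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{A short proof of Frankl's bounds for equilateral sets\\ in subspaces of $\ell_\infty^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl proved three lower bounds on the equilateral number of a subspace of
$\ell_\infty^n$ of codimension $k$, using three separate constructions. We deduce
all three, in a few lines each, from one short lemma. The lemma also gives the
remaining cases of Petty's conjecture in codimension $2$, and shows that for fixed
$k$ the least possible equilateral number has order $2^n/n^{k/2}$.
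\end{abstract}

\section{Introduction}

A subset of a real normed space $X$ is \emph{$c$-equilateral}, where $c>0$, if any
two of its points are at distance $c$. The maximum size of such a set is the
\emph{equilateral number} $e(X)$. The central question about this quantity is
whether the Euclidean value is the smallest possible.

\begin{conjecture}[Petty \cite{Petty}]\label{petty}
Every $d$-dimensional normed space $X$ satisfies $e(X)\geq d+1$.
\end{conjecture}

This is known for $d\leq 4$ by the work of Petty \cite{Petty} and Makeev
\cite{Makeev}. A proof for $d=5$ appears in a recent preprint of Yang \cite{Yang},
which also reports an independent proof by Chalmers. In arbitrary dimension,
Swanepoel and Villa \cite{SV} showed that $e(X)\geq\exp(\Omega(\sqrt{\log d}))$.
The survey \cite{Swa} describes many related results.

Write $\ell_\infty^n$ for $\R^n$ with the maximum norm $\|\cdot\|_\infty$. Every
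finite-dimensional normed space can be approximated by subspaces of these spaces,
which makes them a natural test for Conjecture~\ref{petty}. Kobos \cite{Kobos}
obtained $e(X)\geq 2^{\lfloor n/2\rfloor}$ for hyperplanes $X$ of $\ell_\infty^n$,
and asked for a proof of the conjecture in codimension $2$. Frankl then treated
arbitrary codimension.

\begin{theorem}[Frankl \cite{Frankl}]\label{main}
Let $1\leq k<n$, and let $X$ be a subspace of $\ell_\infty^n$ of codimension $k$. Then
\begin{align}
e(X)&\geq \frac{2^{n-k}}{(n-k)^k},\label{first}\\
e(X)&\geq 1+\frac{1}{2^{k-1}}\sum_{r=1}^{\ell}\binom{n-k\ell}{r}
   &&\text{for all integers } 1\leq \ell\leq \frac{n}{k+1},\label{second}\\
e(X)&\geq 1+\sum_{r=1}^{\ell}\binom{n-2k\ell}{r}
   &&\text{for all integers } 1\leq \ell\leq \frac{n}{2k+1}.\label{third}
\end{align}
\end{theorem}

The range $1\leq k<n$ is implicit in \cite{Frankl}: \eqref{first} is undefined for
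$k=n$, while for $k=0$ the bounds \eqref{first} and \eqref{third} are trivial and
\eqref{second} fails.

Each bound has its own construction in \cite{Frankl}. The longest is that for
\eqref{third}, which is also the bound that gives Conjecture~\ref{petty} for unit
balls with at most $4d/3-o(d)$ pairs of facets. It uses $2\ell$ successively chosen
maximal minors, two families of auxiliary vectors, and a separate recursion on ranks
for the case when one of the minors vanishes. We show that all of this can be
avoided, and that the three bounds are the cases $t=1$, $t=\ell$ and $t=2\ell$ of a
single statement. Call a vector a \emph{$t$-block} if its coordinates belong to
$\{-1,0,1\}$ and at most $t$ of them are non-zero.

\begin{lemma}\label{key}
Let $X$ be a subspace of $\ell_\infty^n$ of codimension $k\geq1$, and let $t$ be a
positive integer with $m=n-kt\geq 1$. Then there is a $k\times m$ matrix $M$ such that
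\begin{itemize}
\item[\textup{(a)}] $\|M\x\|_\infty\leq 1$ for every $t$-block $\x\in\R^m$;
\item[\textup{(b)}] $\R^m$ with the norm $\max\{\|\x\|_\infty,\|M\x\|_\infty\}$ is
linearly isometric to a subspace of $X$.
\end{itemize}
\end{lemma}

By a \emph{unit cube} we mean a translate of $[0,1]^k$. A non-empty set lies in a
unit cube exactly when its $\ell_\infty$-diameter is at most $1$. Since distinct
points of $\{0,1\}^m$ are at $\ell_\infty$-distance $1$, part (b) implies that
\begin{equation}\label{count}
e(X)\geq |S|\quad\text{whenever $S\subseteq\{0,1\}^m$ and $M(S)$ lies in a unit cube.}
\end{equation}

The lemma rests on maximising a determinant, as in the classical proof of Auerbach's
lemma. The particular choice we make, over disjointly supported sign vectors, is the
one Frankl makes in her proof of \eqref{second}, and for $k=1$ it is close to Kobos'
construction. The pigeonhole steps for \eqref{first} and \eqref{second}, including
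the choice of signs, are hers as well. What is new is to let the size of the blocks
vary independently of the points being constructed, and to apply the resulting
estimate to \emph{differences} of points. Then one extremal choice serves for the
whole theorem, \eqref{third} becomes immediate, and there is no degenerate case.

We also record two consequences of Lemma~\ref{key} that go beyond
Theorem~\ref{main}; neither is needed in its proof. In \cite{Frankl},
Conjecture~\ref{petty} is verified in codimension $2$ for $d\geq 7$ and in
codimension $3$ for $d\geq 12$. We lower both thresholds.

\begin{corollary}\label{small}
Let $X$ be a $d$-dimensional subspace of $\ell_\infty^{d+k}$. If $k=2$ and $d\geq5$,
or if $k=3$ and $d\geq 10$, then $e(X)\geq d+1$.
\end{corollary}

Together with the known cases $d\leq4$, this answers Kobos' question in every
dimension. The second consequence is that, for fixed $k$, the minimum of $e(X)$ has
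order $2^n/n^{k/2}$, whereas \eqref{first} has order $2^n/n^k$.

\begin{theorem}\label{sharp}
Let $1\leq k<n$. Every subspace $X$ of $\ell_\infty^n$ of codimension $k$ satisfies
\[
e(X)\geq \frac{2^{n-k-1}}{\bigl\lceil\sqrt{2k(n-k)}\,\bigr\rceil^{k}},
\]
and some such subspace satisfies $e(X)\leq 2^n/\lfloor n/k\rfloor^{k/2}$.
\end{theorem}

\section{Subspaces of codimension two and three}

Here we assume Lemma~\ref{key} and Theorem~\ref{main}, which are proved in
Section~\ref{sec:main}. We view the rows of $M$ as linear functionals. For each row
we delete a few vertices of $\{0,1\}^m$, so that the row varies by at most $1$ on the
remaining ones, and then we apply \eqref{count}.

\begin{proof}[Proof of Corollary~\ref{small}]
With $\ell=2$, inequality \eqref{second} reads $e(X)\geq 1+(d-k)(d-k+1)/2^k$. This
suffices for $k=2$, $d\geq7$ and for $k=3$, $d\geq 13$.

Next suppose that $m=n-kt\geq t+1$ in Lemma~\ref{key}, and consider a
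$(t+1)$-dimensional subcube of $\{0,1\}^m$. For each row $\varphi$, take a vertex
$\y$ minimising $\varphi$ on the subcube, and delete the opposite vertex of the
subcube. For every other vertex $\x$ the difference $\x-\y$ is a $t$-block, so
$\varphi(\y)\leq\varphi(\x)\leq\varphi(\y)+1$. Hence $e(X)\geq 2^{t+1}-k$. Taking
$t=k$, we get $e(X)\geq6$ for $k=2$, $d=5$, and $e(X)\geq 13$ for $k=3$,
$10\leq d\leq12$.

For the last case $k=2$, $d=6$, take $t=2$, so that $m=4$. Fix a row $\varphi$, and
put $\mathbf{1}=(1,1,1,1)$ and $c=\varphi(\mathbf{1})/2$. If two vertices $\x,\y$
both have value greater than $c+\frac12$, then $\varphi(\x+\y-\mathbf{1})>1$. Thus
$\x+\y-\mathbf{1}$ is not a $2$-block, which means that $\x$ and $\y$ agree in at
least three coordinates. No three vertices of a cube are pairwise adjacent, so at
most two vertices have value greater than $c+\frac12$. By the symmetry
$\x\mapsto\mathbf{1}-\x$, at most two have value less than $c-\frac12$. Deleting
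these vertices for both rows gives $e(X)\geq 16-8=8$.
\end{proof}

\section{Large equilateral sets}\label{sec:main}

\subsection*{Notation}

We write $x^i$ for the $i$-th coordinate of $\x$. The \emph{support} of $\x$ is the
set of indices $i$ with $x^i\neq0$. Let $D(m,\ell)$ be the set of vectors in
$\{0,1\}^m$ with at most $\ell$ ones, so that
$|D(m,\ell)|=1+\sum_{r=1}^{\ell}\binom{m}{r}$.

\subsection*{Idea of the construction}

We set aside $k$ disjoint blocks, and move each vector supported on the other
coordinates into $X$ by subtracting a combination of them. The matrix $M$ records
the coefficients. If the blocks span the largest possible volume modulo $X$, then no
further block can need a coefficient of absolute value above $1$, since an exchange
would increase the volume.

\subsection*{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Lemma~\ref{key}]
Write $X=\ker A$, where $A$ is a $k\times n$ matrix of rank $k$. Choose $t$-blocks
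$\f_1,\dots,\f_k\in\R^n$ with pairwise disjoint supports so as to maximise
$|\det(A\f_1,\dots,A\f_k)|$. The maximum is positive, since $A$ has $k$ independent
columns and the standard basis vectors are $t$-blocks. The supports cover at most
$kt$ indices, so we may assume that they avoid the first $m$. Identify $\R^m$ with
the span of the first $m$ standard basis vectors. As $A\f_1,\dots,A\f_k$ is a basis
of $\R^k$, we can define $M$ by
\[
A\x=\sum_{i=1}^k (M\x)^i\,A\f_i\qquad(\x\in\R^m).
\]
If $\x\in\R^m$ is a $t$-block, then replacing $\f_i$ by $\x$ keeps the supports
disjoint and multiplies the determinant by $(M\x)^i$. Maximality gives
$|(M\x)^i|\leq1$, which is (a).

For every $\x\in\R^m$, the vector $\x-\sum_i(M\x)^i\,\f_i$ lies in $\ker A=X$. Its
$k+1$ terms have disjoint supports and $\|\f_i\|_\infty=1$, so its norm is
$\max\{\|\x\|_\infty,\|M\x\|_\infty\}$. This is (b).
\end{proof}

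\begin{proof}[Proof of \eqref{first}]
Take $t=1$, so $m=n-k$. By (a), all entries of $M$ lie in $[-1,1]$, so each
coordinate of $M\x$ varies by at most $m$ as $\x$ runs over $\{0,1\}^m$. The image of
$\{0,1\}^m$ is therefore covered by $m^k$ unit cubes. One of them receives at least
$2^m/m^k$ points, and \eqref{count} applies.
\end{proof}

\begin{proof}[Proof of \eqref{second}]
Take $t=\ell$, so $m=n-k\ell$. Negating a column of $M$ preserves (a) and (b), so we
may assume that the first row of $M$ is non-negative. Then by (a), $M$ maps
$D(m,\ell)$ into $[0,1]\times[-1,1]^{k-1}$. This box is a union of $2^{k-1}$ unit
cubes, each containing the origin. One of them receives at least
$(|D(m,\ell)|-1)/2^{k-1}$ non-zero points as well as $\mathbf{0}$, and \eqref{count}
applies.
\end{proof}

\begin{proof}[Proof of \eqref{third}]
Take $t=2\ell$, so $m=n-2k\ell$. The difference of any two points of $D(m,\ell)$ is
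a $2\ell$-block. By (a), the image of $D(m,\ell)$ has diameter at most $1$, and
\eqref{count} gives $e(X)\geq|D(m,\ell)|$.
\end{proof}

\section{The order of magnitude for fixed codimension}

To prove Theorem~\ref{sharp} we refine the proof of \eqref{first} by the standard
second moment argument, familiar from the problem of distinct subset sums (see
\cite[Chapter~4]{AS}).

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $t=1$ and $m=n-k$ in Lemma~\ref{key}, and let $\x$ be uniformly distributed on
$\{0,1\}^m$. The entries of $M$ lie in $[-1,1]$, so each coordinate of $M\x$ has
variance at most $m/4$. By Chebyshev's inequality, it is further than $\sqrt{km/2}$
from its mean with probability at most $1/(2k)$. Hence at least $2^{m-1}$ points are
mapped into one axis-parallel cube of side $\sqrt{2km}$. Covering this cube by
$\lceil\sqrt{2km}\,\rceil^k$ unit cubes and using \eqref{count} gives the lower bound.

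For the upper bound, partition the indices into sets $I_1,\dots,I_k$ of sizes
$n_i\geq\lfloor n/k\rfloor$. Let $X$ consist of the vectors whose coordinates sum to
zero on every $I_i$. A $1$-equilateral subset of $X$ has a translate
$S\subseteq[0,1]^n$, and all points of $S$ have the same coordinate sum $s_i$ on
$I_i$. Within $I_i$, such a point has at most $\lfloor s_i\rfloor$ coordinates equal
to $1$, and at least $\lfloor s_i\rfloor$ non-zero coordinates. So we can round its
non-integer coordinates to obtain a vector in $\{0,1\}^n$ with exactly
$\lfloor s_i\rfloor$ ones in each $I_i$. Any two points of $S$ take the values $0$
and $1$ in some coordinate, so their roundings are different. Therefore
\[
|S|\leq\prod_{i=1}^k\binom{n_i}{\lfloor s_i\rfloor}
\leq\prod_{i=1}^k\frac{2^{n_i}}{\sqrt{n_i}}
\leq\frac{2^n}{\lfloor n/k\rfloor^{k/2}}.\qedhere
\]
\end{proof}

\end{document}
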